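# The sharp range of the Kato–Ponce inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $s>0$ and all $p_1,q_1,p_2,q_2\in[1,\infty]$ for which the Kato–Ponce inequality holds. We do this for both $D^s$ and $J^s$, and for both the strong and the weak type. The weak-type $L^1$ endpoints of Grafakos and Oh improve to strong type except on one explicit family of exponents, where the strong inequality is false. The weak-type inequality extends to the critical order $s=n/r-n$, with one exception.

## 1. Introduction

Let $s>0$, and let $\Lambda$ be either $D^s=(-\Delta)^{s/2}$ or $J^s=(1-\Delta)^{s/2}$ on $\mathbb R^n$. Throughout,
$$p_1,q_1,p_2,q_2\in[1,\infty],\qquad \frac1r=\frac1{p_1}+\frac1{q_1}=\frac1{p_2}+\frac1{q_2}.$$
For Schwartz functions $f,g$ put
$$X=\|\Lambda f\|_{p_1}\|g\|_{q_1},\qquad Y=\|f\|_{p_2}\|\Lambda g\|_{q_2}.$$
The Kato–Ponce inequality, which originates in [KP], and its weak form are
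$$\|\Lambda(fg)\|_{r}\le C(X+Y),\tag{KP}$$
$$\|\Lambda(fg)\|_{r,\infty}\le C(X+Y).\tag{wKP}$$

### Previous results

- Grafakos and Oh [GO] proved (KP) when all four exponents exceed $1$, $r<\infty$, and either $s>n/r-n$ or $s\in2\mathbb N$. They showed that this condition on $s$ is sharp. Muscalu and Schlag [MS] independently treated $D^s$. When $r<1$ and some exponent equals $1$, [GO] gives (wKP) under the same condition on $s$.
- Bourgain and Li [BL] proved (KP) for $r=\infty$.
- Oh and Wu [OW1, OW2] proved (KP) at the $L^1$ endpoints **when the two pairs coincide**, that is, when $(p_1,q_1)=(p_2,q_2)$.
- Some other cases follow from related results. For $D^s$ with $s<1$ and one pair in $(1,\infty)^2$, one can use the commutator estimates of Kenig, Ponce and Vega [KPV] and of Li [Li]. For $D^2$ the problem reduces to Gagliardo–Nirenberg inequalities, whose $L^1$ endpoints were recently classified by Chen [Ch].

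To the best of my knowledge, two questions were left open: (KP) for two different pairs with an exponent equal to $1$, and (wKP) at $s=n/r-n$. We answer both. Write $q'=q/(q-1)$.

**Theorem 1.** *The inequality* (KP) *holds for all Schwartz $f,g$ if and only if both of the following hold.*

(a) *$s>n/r-n$ or $s\in2\mathbb N$.*

(b) *The parameters are **not** of the form*
$$p_1=q_2=1,\qquad p_2=q_1=q\in(1,\infty),\qquad s\le n/q'.$$

**Theorem 2.** *Let $r<\infty$. The inequality* (wKP) *holds for all Schwartz $f,g$ if and only if both of the following hold.*

(a′) *$s\ge n/r-n$ or $s\in2\mathbb N$.*

(b′) *The parameters are **not** of the form*
$$p_1=q_2=1,\qquad p_2=q_1=2,\qquad s=n/2\notin2\mathbb N.$$

In particular, for every $s>0$ and every $n$,
$$\|\Lambda(fg)\|_1\le C\big(\|\Lambda f\|_1\|g\|_\infty+\|f\|_\infty\|\Lambda g\|_1\big).\tag{1.1}$$
Yet if $s<n$, the corresponding inequality with $L^q$ in place of $L^\infty$ fails for all large finite $q$.

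The usual argument by Leibniz expansion and interpolation does not give (1.1). For $s=4$ it would use $\|D^3f\|_{4/3}\lesssim\|D^4f\|_1^{3/4}\|f\|_\infty^{1/4}$, which is false for $n\ge4$ [Ch, Theorem 1.1].

There are two main new ingredients. Proposition 7 replaces the Littlewood–Paley inequality in $L^1$ by a telescoping argument, based on the monotonicity of the $L^1$ norm along the Poisson semigroup. Proposition 10 produces the counterexamples by repeatedly concentrating a probability density. Ideas taken from elsewhere are credited where they are used.

## 2. A pointwise reduction

### Notation and standard facts

We use $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and write $\Lambda(\xi)$ for the symbol of $\Lambda$. Set
$$\sigma=\min(1,s),\qquad \theta=\frac{\sigma}{3s},\qquad \tau=\begin{cases}1+s/n,&s\notin2\mathbb N,\\ 3,&s\in2\mathbb N.\end{cases}$$
Since $r\ge1/2$, condition (a) says $r\tau>1$ and condition (a′) says $r\tau\ge1$.

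Let $M$ be the centered Hardy–Littlewood maximal operator, and let $M_\delta f=(M|f|^\delta)^{1/\delta}$. If $W\ge0$ is radially decreasing, then $W*|h|\le\|W\|_1Mh$. A convolution of two such kernels is again radially decreasing. Let $\mathcal D_j$ be the set of dyadic cubes of side $t_j=2^{-j}$.

Besides the Littlewood–Paley inequality, we use two published results. The first is [GO, Lemmas 1 and 2]: for a Schwartz function $\chi$,
$$|(\delta^2-\Delta)^{s/2}\chi(x)|\lesssim_\chi(1+|x|)^{-n\tau}\quad\text{uniformly in }0\le\delta\le1.\tag{2.1}$$
For even $s$ this is trivial.

The second is the Fefferman–Stein theorem [FS]. For $1<u<\infty$, the operator $M$ is bounded on $L^p(\ell^u)$ when $1<p<\infty$, and from $L^1(\ell^u)$ to $L^{1,\infty}(\ell^u)$. By interpolation it is also bounded on $L^{p,\infty}(\ell^u)$ when $1<p<\infty$. Apply this with $u=\tau$ to the functions $c_Q^{1/\tau}1_Q$, where $c_Q\ge0$. We obtain
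$$\Big\|\sum_Qc_Q(M1_Q)^\tau\Big\|_{Z}\lesssim\Big\|\sum_Qc_Q1_Q\Big\|_{Z_0}\tag{2.2}$$
in the following cases:

- $Z=Z_0=L^r$ or $Z=Z_0=L^{r,\infty}$, if $1<r\tau<\infty$;
- $Z=L^{r,\infty}$ and $Z_0=L^r$, if $r\tau=1$.

Fix a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Let $\psi_j(\xi)=\varphi(2^{-j}\xi)-\varphi(2^{1-j}\xi)$. For $D^s$, frequency indices run over $\mathbb Z$. For $J^s$ they run over $j\ge0$, and we redefine $\psi_0=\varphi$. Write $f_j=\psi_j(D)f$.

Let $\tilde\psi_j$ be the usual enlarged cutoff. It equals $1$ on $\operatorname{supp}\psi_j$ and is supported in $2^{j-2}\le|\xi|\le2^{j+2}$, or in $|\xi|\le4$ for the inhomogeneous index $0$.

Let $P_t$ denote the Poisson kernel, and also convolution with it. Then $P_tP_{t'}=P_{t+t'}$ and $P_t(x)\approx t^{-n}(1+|x|/t)^{-n-1}$. In particular $P_t\approx P_{t'}$ when $t\approx t'$. Define
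$$a_j=P_{t_j}|f_j|,\qquad b_j=P_{t_j}|g_j|.$$
The form of the kernel gives
$$a_j(y)\lesssim(1+2^j|x-y|)^{n+1}a_j(x).\tag{2.3}$$
So $a_j$ is comparable to a constant on each cube of side comparable to $t_j$.

Call a symbol *adapted to $2^j$* if it has the form $\omega(2^{-j}\xi)$, with $\omega$ ranging over a bounded subset of $C_c^\infty$. Its kernel is then $O(P_{t_j})$. The symbols $\psi_j$, $\tilde\psi_j$ and $(2^{-js}\Lambda(\xi))^{\pm1}\tilde\psi_j$ are adapted to $2^j$. Hence
$$|f_j|+2^{-js}|\Lambda f_j|\lesssim a_j,\qquad a_j\lesssim P_{t_j}|f|,\qquad 2^{js}a_j\lesssim P_{t_j}|\Lambda f_j|\lesssim P_{t_j}|\Lambda f|.\tag{2.4}$$
The same estimates hold for $g$ and $b_j$.

### The remainder

Let
$$R(f,g)=\Lambda(fg)-g\Lambda f-f\Lambda g.$$
By Hölder's inequality, (KP) and (wKP) are equivalent to the same estimates for $R(f,g)$. Define
$$G=\sum_{j,k}2^{-\sigma|j-k|}\,2^{s\max(j,k)}a_jb_k,\qquad H=\sum_Qc_Q(M1_Q)^\tau,$$
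where, for $Q\in\mathcal D_j$,
$$c_Q=2^{js}\sum_{|k-j|\le4}\inf_Q(a_jb_k).$$

**Lemma 3.** *We have $|R(f,g)|\lesssim G+H$ and $\sum_Qc_Q1_Q\lesssim G$.*

*Proof.* The second assertion is immediate. For the first, the Fourier representation of $R$ gives $R(f,g)=\sum_{j,k}R(f_j,g_k)$, with absolute convergence.

Suppose $k\le j-5$. By the fundamental theorem of calculus,
$$(\Lambda(\xi+\eta)-\Lambda(\xi))\tilde\psi_j(\xi)\tilde\psi_k(\eta)=2^{k-j}2^{js}\omega(2^{-j}\xi,2^{-k}\eta),$$
where $\omega$ ranges over a bounded subset of $C_c^\infty(\mathbb R^{2n})$. The rapid decay of $\hat\omega$, together with (2.3) and (2.4), gives
$$|\Lambda(f_jg_k)-g_k\Lambda f_j|\lesssim2^{k-j}2^{js}a_jb_k.$$
Also $|f_j\Lambda g_k|\lesssim2^{ks}a_jb_k$. These terms therefore sum to $O(G)$. The case $j\le k-5$ is symmetric.

Suppose $|j-k|\le4$. The terms $g_k\Lambda f_j$ and $f_j\Lambda g_k$ again sum to $O(G)$. The spectrum of $f_jg_k$ lies in $|\xi|\le2^{j+6}$. So (2.1), after rescaling, gives
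$$|\Lambda(f_jg_k)(x)|\lesssim2^{js}\int\frac{2^{jn}a_j(y)b_k(y)}{(1+2^j|x-y|)^{n\tau}}\,dy.$$
Split the integral over $Q\in\mathcal D_j$. Since $M1_Q(x)\approx(1+2^j|x-y|)^{-n}$ for $y\in Q$, these terms sum to $O(H)$. ∎

The next two sections prove the following estimate.

**Proposition 4.** *If* (b) *holds, then $\|G\|_r\lesssim X+Y$. Condition* (a) *is not needed.*

By Lemma 3 and (2.2), this proves sufficiency in Theorem 1 for $r<\infty$. The case $r=\infty$ is the theorem of [BL].

## 3. A maximal function bound

The first lemma is a form of the low-to-high frequency exchange used in [BL, OW1].

**Lemma 5.** *Suppose that nonnegative numbers satisfy*
$$x_j\le\min\{2^{-js}A,\ a^{1-\theta}(2^{-js}A)^\theta\},\qquad y_j\le\min\{2^{-js}B,\ b^{1-\theta}(2^{-js}B)^\theta\}.$$
*Then for $0<u\le1$,*
$$\Big(\sum_{j,k}\big(2^{-\sigma|j-k|}2^{s\max(j,k)}x_jy_k\big)^u\Big)^{1/u}\lesssim(Ab)^{1-\theta}(aB)^\theta+(Ab)^\theta(aB)^{1-\theta}.$$

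*Proof.* We may assume $a,A,b,B>0$. By symmetry it suffices to consider $k=j-l$ with $l\ge0$. Since $2\theta\le1-\theta$, a geometric mean of the two hypotheses gives $x_j\le a^{2\theta}(2^{-js}A)^{1-2\theta}$. Use this, the first bound on $x_j$, and the second bound on $y_k$. The result is
$$2^{-\sigma l}2^{js}x_jy_{j-l}\le2^{-2\sigma l/3}(Ab)^{1-\theta}(aB)^\theta\min(w_j,w_j^{-1}),\qquad w_j=(2^{js}a/A)^\theta.$$
Now sum the geometric series in $j$ and $l$. ∎

**Lemma 6.** *There is $\delta\in(0,1)$, depending only on $n$ and $s$, such that*
$$a_j\lesssim(M_\delta f)^{1-\theta}(2^{-js}M\Lambda f)^\theta.$$

*Proof.* Choose $\delta<1$ with $(n+1)\delta>n$ and $\eta:=n(1/\delta-1)\le s\theta$. A Schwartz function $h$ with spectrum in $|\xi|\le\lambda$ satisfies Nikolskii's inequality $\|h\|_1\lesssim\lambda^\eta\|h\|_\delta$. This follows from $\|h\|_1\le\|h\|_\infty^{1-\delta}\|h\|_\delta^\delta$ and $\|h\|_\infty\lesssim\lambda^n\|h\|_1$.

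Let $l>j$ and $F=\varphi(2^{-l}D)f$, so that $f_j=\check\psi_j*F$. Applying Nikolskii's inequality to $z\mapsto\check\psi_j(y-z)F(z)$ gives
$$|f_j(y)|\lesssim2^{l\eta}\big(|\check\psi_j|^\delta*|F|^\delta(y)\big)^{1/\delta}.$$
Apply $P_{t_j}$ and use Minkowski's inequality with exponent $1/\delta$. Since $P_{t_j}|\check\psi_j|\lesssim P_{t_j}$, we get
$$a_j\lesssim2^{(l-j)\eta}(W_j*|F|^\delta)^{1/\delta},\qquad W_j(x)=2^{jn}(1+2^j|x|)^{-(n+1)\delta}.$$
Here $\|W_j\|_1\approx1$. By Jensen's inequality and (2.4),
$$(W_j*|F|^\delta)^{1/\delta}\lesssim M_\delta f+W_j*|f-F|\lesssim M_\delta f+\sum_{i>l}2^{-is}W_j*P_{t_i}|\Lambda f|.$$
Thus, for every $l>j$,
$$a_j\lesssim2^{(l-j)s\theta}\big(M_\delta f+2^{-ls}M\Lambda f\big).$$
Assume $f\ne0$, so that $M_\delta f>0$ everywhere. At a point where $M_\delta f<2^{-js}M\Lambda f$, choose $l>j$ to make the two terms in parentheses comparable. At every other point use $a_j\lesssim2^{-js}M\Lambda f$. ∎

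Apply Lemma 5 pointwise with $u=1$ and
$$A=M\Lambda f,\qquad a=M_\delta f,\qquad B=M\Lambda g,\qquad b=M_\delta g.$$
This gives
$$G\lesssim(Ab)^{1-\theta}(aB)^\theta+(Ab)^\theta(aB)^{1-\theta}\lesssim Ab+aB.\tag{3.1}$$
The operator $M_\delta$ is bounded on $L^p$ for all $1\le p\le\infty$, and $M$ is of weak type $(1,1)$. Hölder's inequality for weak spaces, Lemma 3 and (2.2) therefore give, for all choices of the four exponents,
$$\|R(f,g)\|_{r,\infty}\lesssim X^{1-\theta}Y^\theta+X^\theta Y^{1-\theta}\qquad\text{if }1<r\tau<\infty.\tag{3.2}$$

We can also settle two cases of Proposition 4.

**Case 1: $p_1,q_2>1$.** Use (3.1), Hölder's inequality and the strong maximal inequalities.

**Case 2: $p_1=p_2$, and hence $q_1=q_2$.** Apply Lemma 5 with $x_j=\|a_j\|_{p_1}$, $y_j=\|b_j\|_{q_1}$ and $u=\min(1,r)$. Its hypotheses hold up to constants, because (2.4) gives $x_j\lesssim\min(\|f\|_{p_1},2^{-js}\|\Lambda f\|_{p_1})$, and likewise for $y_j$.

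## 4. Derivatives in $L^1$

Let $G^+$, $G^0$, $G^-$ be the parts of $G$ with $k<j$, $k=j$, $k>j$, respectively. Put
$$S_\alpha f=\Big(\sum_j2^{2j\alpha}a_j^2\Big)^{1/2},\qquad S_\alpha g=\Big(\sum_j2^{2j\alpha}b_j^2\Big)^{1/2}.$$

**Proposition 7.** *Let $1<q\le\infty$, $1/r=1+1/q$ and $0\le\alpha<s$. Then*
$$\|G^+\|_r\lesssim\|\Lambda f\|_1\|g\|_q+\|S_\alpha f\cdot S_{s-\alpha}g\|_r.$$

*Proof.* **Step 1: averaging.** Let $E_k$ denote averaging over the cubes of $\mathcal D_k$. For $h_k\ge0$ and $0<r\le1$,
$$\int\Big(\sum_kh_k\Big)^r\le2\int\Big(\sum_kE_kh_k\Big)^r.\tag{4.1}$$
This is the classical concave martingale inequality (see [Bu]). We recall its proof.

We may assume that the sums are finite and that $r<1$. Let $W=\sum h_k$, $V=\sum E_kh_k$ and $V_k=\sum_{i\le k}E_ih_i$. The set $\{V_k\le\lambda\}$ is a union of cubes of $\mathcal D_k$. Hence
$$\int\min(W,\lambda)\le\lambda|\{V>\lambda\}|+\int\sum_k1_{\{V_k\le\lambda\}}E_kh_k\le2\int\min(V,\lambda).$$
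Multiplying by $\lambda^{r-2}$ and integrating over $\lambda>0$ gives (4.1).

**Step 2: telescoping.** Put $u_j=P_{t_j}\Lambda f$. For $k<j$ we have $u_k=P_{t_k-t_j}u_j$. Therefore
$$\nu_{k,j}:=P_{t_k-t_j}|u_j|-|u_k|\ge0,\qquad\int\nu_{k,j}=\|u_j\|_1-\|u_k\|_1.$$
The sequence $\|u_j\|_1$ is nondecreasing and bounded by $\|\Lambda f\|_1$. It follows that
$$\sum_k\|\nu_{k,k+l}\|_1\le l\,\|\Lambda f\|_1\qquad(l\ge1).\tag{4.2}$$

If $j>k$, then $\psi_j$ is supported in an annulus, also in the inhomogeneous case. So $2^{js}\Lambda(\xi)^{-1}e^{t_j|\xi|}\psi_j(\xi)$ is adapted to $2^j$, which gives $2^{js}a_j\lesssim P_{t_j}|u_j|$. We also have $E_kh\lesssim P_{t_k}h$ for $h\ge0$, and $t_k+t_j\le3(t_k-t_j)$. Hence
$$E_k(2^{js}a_j)\lesssim P_{t_k+t_j}|u_j|\lesssim P_{t_k-t_j}|u_j|=|u_k|+\nu_{k,j}.$$

Write $G^+=\sum_kh_k$, where $h_k=b_k\sum_{l\ge1}2^{-\sigma l}2^{(k+l)s}a_{k+l}$. The function $b_k$ is comparable to a constant on each cube of $\mathcal D_k$, and $b_k\lesssim Mg$. Consequently
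$$\sum_kE_kh_k\lesssim\sum_kb_k|u_k|+Mg\sum_{l\ge1}2^{-\sigma l}\sum_k\nu_{k,k+l}.$$
By (4.2) and Hölder's inequality, the last term has $L^r$ quasi-norm $O(\|\Lambda f\|_1\|g\|_q)$.

**Step 3: the remaining term.** Expand $u_k=\sum_jP_{t_k}\Lambda f_j$. If $j\le k$, then
$$|P_{t_k}\Lambda f_j|\lesssim2^{js}P_{t_k}a_j\lesssim2^{js}a_j.$$
If $j>k$, the symbol $2^{2s(j-k)}e^{-t_k|\xi|}2^{-js}\Lambda(\xi)\tilde\psi_j(\xi)$ is adapted to $2^j$, uniformly in $k$. In both cases,
$$|P_{t_k}\Lambda f_j|\lesssim2^{ks}2^{-s|j-k|}a_j.$$
By the Cauchy–Schwarz inequality,
$$\sum_kb_k|u_k|\lesssim\sum_{j,k}2^{-(s-\alpha)|j-k|}(2^{j\alpha}a_j)(2^{k(s-\alpha)}b_k)\lesssim S_\alpha f\cdot S_{s-\alpha}g.$$
Now apply (4.1). ∎

**Case 3: $p_1=1$ and $p_2,q_2>1$.** The Hölder relation forces $p_2,q_2<\infty$ and $q_1>1$. By Cauchy–Schwarz, $G^0+G^-\lesssim S_0f\cdot S_sg$. Proposition 7 with $\alpha=0$ then gives
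$$\|G\|_r\lesssim X+\|S_0f\|_{p_2}\|S_sg\|_{q_2}.$$
We have $a_j\le Mf_j$ and $2^{ks}b_k\lesssim M\Lambda g_k$. The Fefferman–Stein and Littlewood–Paley inequalities therefore bound the last product by $CY$. The case $q_2=1$, $p_1,q_1>1$ is symmetric.

The last case needs an interpolation inequality. It is of a known type, going back to Cohen [Co]; see also [Ch, Section 2]. We include a proof, using the weak-$\ell^1$ method of [Co, CDDD].

**Lemma 8.** *Let $1/r=1+1/q$. Suppose that $q=\infty$, or that $1<q<\infty$ and $s>n/q'$. Then*
$$\|S_{s/2}f\|_{2r}^2\lesssim\|\Lambda f\|_1\|f\|_q.$$

*Proof.* If $q=\infty$, Plancherel's theorem gives
$$\|S_{s/2}f\|_2^2\le\sum_j2^{js}\|f_j\|_2^2\lesssim\int(\Lambda f)\bar f\le\|\Lambda f\|_1\|f\|_\infty.$$

Otherwise put $\gamma=sq'>n$. We claim that for $0\le h\in L^1$ and $\lambda>0$,
$$\sum_{j\in\mathbb Z}2^{j\gamma}\,|\{P_{t_j}h>\lambda2^{j\gamma}\}|\lesssim\|h\|_1/\lambda.\tag{4.3}$$

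First replace $P_{t_j}h$ by $B_jh(x)=2^{jn}\int_{B(x,t_j)}h$. Let $\mathcal F$ be the family of dyadic cubes with $\int_Qh>3^{-n}\lambda\ell(Q)^{n-\gamma}$, where $\ell(Q)$ is the side length. If $B_jh(x)>\lambda2^{j\gamma}$, then $x\in3Q$ for some $Q\in\mathcal F\cap\mathcal D_j$. So the sum is at most $3^n\sum_{Q\in\mathcal F}\ell(Q)^{n-\gamma}$.

Since $\gamma>n$, the side lengths in $\mathcal F$ are bounded below. Every member of $\mathcal F$ therefore contains a minimal member, and the minimal members are disjoint. Summing a geometric series over their ancestors gives
$$\sum_{Q\in\mathcal F}\ell(Q)^{n-\gamma}\lesssim\sum_{Q\text{ minimal}}\ell(Q)^{n-\gamma}\lesssim\|h\|_1/\lambda.$$

Next, $P_{t_j}h\lesssim\sum_{i\ge0}2^{-i}B_{j-i}h$. If $P_{t_j}h(x)>\lambda2^{j\gamma}$, then $B_{j-i}h(x)>c2^{i/2}\lambda2^{j\gamma}$ for some $i\ge0$. By the estimate for $B_j$, each $i$ contributes $O(2^{-i/2}\|h\|_1/\lambda)$. This proves (4.3).

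Give the set of pairs $(x,j)$ the measure $\mathfrak m$ that equals $2^{j\gamma}dx$ on the $j$th copy of $\mathbb R^n$. Put $v(x,j)=2^{-j\gamma/q}a_j(x)$. By (2.4), Jensen's inequality and the identity $s+\gamma/q=\gamma$,
$$v\lesssim2^{-j\gamma}P_{t_j}|\Lambda f|,\qquad v^q\lesssim2^{-j\gamma}P_{t_j}(|f|^q).$$
Thus (4.3) gives
$$\mathfrak m\{v>\lambda\}\lesssim\min\big(\|\Lambda f\|_1\lambda^{-1},\ \|f\|_q^q\lambda^{-q}\big).$$
Let $p=2r$. Then $1<p<\min(2,q)$ and $\gamma(1-p/q)=ps/2$. Integrating the distribution function yields
$$\|S_{s/2}f\|_p^p\le\sum_j2^{jps/2}\|a_j\|_p^p=\int v^p\,d\mathfrak m\lesssim(\|\Lambda f\|_1\|f\|_q)^r.\qquad∎$$

**Case 4: $p_1=q_2=1$ and $p_2=q_1=q>1$.** Apply Proposition 7 with $\alpha=s/2$ to $G^+$, and its symmetric version to $G^-$. Also $G^0\le S_{s/2}f\cdot S_{s/2}g$. Under (b), Lemma 8 applies, so
$$\|G\|_r\lesssim X+Y+\|S_{s/2}f\|_{2r}\|S_{s/2}g\|_{2r}\lesssim X+Y+(XY)^{1/2}.$$

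Cases 1–4 exhaust all possibilities. This proves Proposition 4, and with it sufficiency in Theorem 1.

## 5. Sufficiency in Theorem 2

If $r\tau>1$, use (3.2). If $r\tau=1$ and (b) holds, use Proposition 4, Lemma 3 and (2.2). Given (b′), the only remaining case is
$$p_1=q_2=1,\qquad p_2=q_1=q\in(2,\infty),\qquad s=n/q,\qquad\tau=1/r=1+1/q.$$
Estimate (3.1) still gives $\|G\|_{r,\infty}\lesssim X+Y$. It remains to estimate $H$.

Define
$$H_f=\sum_Qd_Q(M1_Q)^\tau,\qquad d_Q=2^{js}\inf_Qa_j^2\quad(Q\in\mathcal D_j),$$
and define $H_g$ similarly. By (2.3) and Cauchy–Schwarz, $H\lesssim(H_fH_g)^{1/2}$. The next lemma therefore gives $\|H\|_{r,\infty}\lesssim(XY)^{1/2}$, which finishes the proof.

**Lemma 9.** *In this case, $\|H_f\|_{r,\infty}\lesssim\|\Lambda f\|_1\|f\|_q$.*

*Proof.* Assume $f\neq0$. Put $A=\|\Lambda f\|_1$, $B=\|f\|_q$ and $h=|\Lambda f|/A+|f|^q/B^q$. Then $\|h\|_1=2$, and
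$$a_j\lesssim A2^{-js}P_{t_j}h,\qquad a_j^q\lesssim B^qP_{t_j}h.\tag{5.1}$$
Fix $\lambda>0$ and let $\Omega=\{Mh>\lambda\}$, so that $|\Omega|\lesssim1/\lambda$. Put $w=\min(\lambda,Mh)$.

*Cubes not contained in $\Omega$.* If $x\in Q\in\mathcal D_j$ and $Q\not\subset\Omega$, then (2.3) and (5.1) give
$$d_Q\lesssim\min\big(2^{-js}A^2w(x)^2,\ 2^{js}B^2w(x)^{2/q}\big).$$
Summing in $j$,
$$\sum_{Q\not\subset\Omega}d_Q1_Q\lesssim ABw^\tau.\tag{5.2}$$

*Cubes contained in $\Omega$.* Let $\Gamma$ be a maximal dyadic cube contained in $\Omega$, and put $T=\lambda|\Gamma|$. The parent of $\Gamma$ contains a point where $Mh\le\lambda$. Hence $\int_\Gamma P_th\lesssim T$ for every $t>0$.

Since $s=n/q$, we have $d_Q|Q|^\tau=|Q|\inf_Qa_j^2$ for $Q\in\mathcal D_j$. Let $e_j$ be the sum of these numbers over all $Q\in\mathcal D_j$ with $Q\subset\Gamma$. Then
$$e_j\le2^{jn}\Big(\int_\Gamma a_j\Big)^2,\qquad e_j\le\int_\Gamma a_j^2\le\Big(\int_\Gamma a_j\Big)^{\frac{q-2}{q-1}}\Big(\int_\Gamma a_j^q\Big)^{\frac1{q-1}}.$$
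Inserting (5.1) gives
$$e_j\lesssim ABT^\tau\min\big(z_j,z_j^{-1/(q-1)}\big),\qquad z_j=(A/B)\,T^{1/q'}2^{jn(1-2/q)}.$$
As $q>2$, it follows that $\sum_je_j\lesssim ABT^\tau$. Outside $3\Gamma$ we have $M1_Q\lesssim(|Q|/|\Gamma|)M1_\Gamma$ for every $Q\subset\Gamma$. Therefore
$$\sum_{Q\subset\Gamma}d_Q(M1_Q)^\tau\lesssim AB\lambda^\tau(M1_\Gamma)^\tau\quad\text{outside }3\Gamma.\tag{5.3}$$

*Conclusion.* By (5.2) and (5.3), outside $\bigcup3\Gamma$ we have $H_f\lesssim AB\tilde H$, where
$$\tilde H=\sum_Q\tilde c_Q(M1_Q)^\tau,\qquad\sum_Q\tilde c_Q1_Q\lesssim w^\tau.$$
Estimate (2.2), with $2r$ in place of $r$, gives $\int\tilde H^{2r}\lesssim\int w^2\lesssim\lambda$. By Chebyshev's inequality,
$$|\{H_f>CAB\lambda^\tau\}|\lesssim|\Omega|+\lambda^{-2}\cdot\lambda\lesssim\lambda^{-1}.\qquad∎$$

## 6. Necessity

As in [GO], either inequality for $J^s$ implies the same inequality for $D^s$. Indeed, scaling gives it for $(\delta^2-\Delta)^{s/2}$ with the same constant. For Schwartz $h$, we have $(\delta^2-\Delta)^{s/2}h\to D^sh$ uniformly as $\delta\to0$. By (2.1) the convergence also holds in every $L^p$ with $p\ge1$. Fatou's lemma then applies. So from now on $\Lambda=D^s$.

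### 6.1. Conditions (a), (a′) and (b′)

If $s\notin2\mathbb N$, the kernel of $D^s$ away from the origin is $c|x|^{-n-s}$ with $c\ne0$. Thus, for Schwartz $h$,
$$D^sh(x)=c|x|^{-n-s}\Big(\int h+o(1)\Big)\qquad(|x|\to\infty).$$
Taking $g=\bar f\neq0$ and $h=|f|^2$ shows that (a) is necessary for (KP), and that (a′) is necessary for (wKP).

In the case excluded by (b′), the same formula shows that (wKP) would imply
$$\|f\|_2^2\lesssim\|D^{n/2}f\|_1\|f\|_2.$$
This is false. If $\hat f=(1-\varphi(\xi))|\xi|^{-n/2}\varphi(\xi/L)$, then $\|D^{n/2}f\|_1\lesssim1$, while $\|f\|_2\to\infty$ as $L\to\infty$. Theorem 2 is proved.

### 6.2. Condition (b)

We may assume (a). Let
$$1<q<\infty,\qquad1/r=1+1/q,\qquad d:=n-sq'\ge0.$$
In particular $0<s<n$.

Let $I_s=D^{-s}$ be the Riesz potential, and define $K$ by $\hat K=(1-\varphi)|\xi|^{-s}$. The kernel $K$ differs from the Riesz kernel $c|x|^{s-n}$ by a smooth function whose derivatives of all orders are bounded. Moreover, $K$ and its derivatives decay rapidly at infinity. Writing $\chi_\varepsilon=\varepsilon^{-n}\chi(\cdot/\varepsilon)$, we thus have, for Schwartz $\chi$ and $0<\varepsilon\le1$,
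$$|\partial^\alpha(K*\chi_\varepsilon)(x)|\lesssim_{\chi,\alpha}(\varepsilon+|x|)^{s-n-|\alpha|}(1+|x|)^{-2n}.\tag{6.1}$$

Let $\mathcal P$ be the set of nonnegative Schwartz functions of integral $1$. For $\rho\in\mathcal P$, the function $K*\rho$ is Schwartz, and
$$\|D^s(K*\rho)\|_1=\|\rho-\varphi(D)\rho\|_1\le1+\|\check\varphi\|_1.$$
Define
$$\Phi(\rho)=\int|R(K*\rho,K*\rho)|^r.$$
This is finite by (a) and (2.1).

**Proposition 10.** *There are $c_0,C_0>0$, depending only on $n,s,q$, such that for every $\rho\in\mathcal P$ there is $\mu\in\mathcal P$ with*
$$\|K*\mu\|_q\le\|K*\rho\|_q+C_0,\qquad\Phi(\mu)\ge\Phi(\rho)+c_0.$$

Iterating $N$ times gives a Schwartz function $f$ with
$$\|D^sf\|_1\|f\|_q\lesssim N,\qquad\|R(f,f)\|_r\gtrsim N^{1+1/q}.$$
This disproves (KP), so Proposition 10 completes the proof of Theorem 1.

Concentration on Cantor-type sets is used against Gagliardo–Nirenberg inequalities in [BM, Ch]. Here we must also rule out cancellation in $R(f,f)$. The random signs below serve this purpose.

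*Proof of Proposition 10.*

**Step 1: fixed profiles.** Choose a real Schwartz function $U$ with $\hat U\in C_c^\infty(\mathbb R^n\setminus\{0\})$ and $U(0)\ne0$. Put $\beta=D^sU$. It is real and Schwartz, and $\int\beta=0$.

Choose a Schwartz function $\kappa\ge|\beta|$. After adding a nonnegative bump near $0$ if necessary, we have $\int U\kappa\ne0$. Multiplying $U,\beta,\kappa$ by a common constant, we may assume $\kappa\in\mathcal P$.

Let $\lambda=\kappa\,dx$ if $d>0$, and let $\lambda=\delta_0$ if $d=0$. Consider the distribution
$$T=D^s(U\,I_s\lambda)-\beta\,I_s\lambda-U\lambda.$$
It is smooth away from $0$. Its Fourier transform is the continuous function
$$\hat T(\zeta)=(2\pi)^{-n}\int\frac{|\zeta|^s-|\eta|^s-|\zeta-\eta|^s}{|\zeta-\eta|^s}\,\hat\lambda(\zeta-\eta)\,\hat U(\eta)\,d\eta.$$
We have $\hat T(\zeta)\to0$ at infinity, whereas $\hat T(0)=-2\int U\,d\lambda\ne0$. So $\hat T$ is not a polynomial, and $T$ is not supported at the origin.

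Fix a closed ball $B\subset\mathbb R^n\setminus\{0\}$ on which $|T|\ge c_1>0$. Take it small enough that the balls $2^jB$, $j\in\mathbb Z$, are disjoint. None of these choices depends on $\rho$.

**Step 2: the new density.** There is a sequence of finite sets $Z\subset\mathbb R^n$, with cardinalities $L\to\infty$, such that:

- distinct points of $Z$ are at distance at least $h=c_\rho L^{-1/n}$, for some $c_\rho>0$;
- the probability measures $L^{-1}\sum_{z\in Z}\delta_z$ converge weakly to $\rho\,dx$.

To construct them, take a large integer $L'$ and tile $\mathbb R^n$ by cubes $Q$ of volume $(L')^{-1/2}$. Put $\lfloor L'\int_Q\rho\rfloor$ points on a regular grid in the middle half of each $Q$. Boundedness of $\rho$ gives the separation. Rounding loses $O(\sqrt{L'})$ points in any fixed bounded region. Hence $L/L'\to1$, and weak convergence follows.

All limits below are taken along this sequence. Define a set $\mathcal E$ of $m$ scales by
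$$\begin{cases}m=1,\quad\mathcal E=\{L^{-1/d}\},&d>0,\\ m=\lceil L^{q-1}\rceil,\quad\mathcal E=\{2^{-j}:m<j\le2m\},&d=0.\end{cases}$$
Note that $n-s-d=s(q'-1)>0$. In both cases, uniformly for $\varepsilon\in\mathcal E$,
$$L\varepsilon^{n-s}\to0,\qquad\text{and hence}\qquad\varepsilon/h\lesssim_\rho\varepsilon^{s/n}\to0.\tag{6.2}$$

For signs $\omega=(\omega_{z,\varepsilon})$ define
$$\mu^\omega=\frac1{Lm}\sum_{z\in Z}\sum_{\varepsilon\in\mathcal E}(\kappa+\omega_{z,\varepsilon}\beta)_\varepsilon(\cdot-z),\qquad f^\omega=K*\mu^\omega.$$
Then $\mu^\omega\in\mathcal P$. Let $\mu^0,f^0$ be the same functions with every $\omega_{z,\varepsilon}$ replaced by $0$, and put $f=K*\rho$.

**Step 3: upper bound and convergence.** In this step the signs are arbitrary. The measures $\mu^\omega dx$ converge weakly to $\rho\,dx$. Since $K\in L^1$, it follows that $f^\omega\to f$ in $L^1$.

Write $f^\omega=L^{-1}\sum_zV_z(\cdot-z)$, and let $\varepsilon_*=\min\mathcal E$. By (6.1),
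$$|V_z(x)|\lesssim(\varepsilon_*+|x|)^{s-n}(1+|x|)^{-2n}.$$
Split $f^\omega=f_{\rm near}+f_{\rm far}$, where $f_{\rm near}$ consists of the terms with $|x-z|<h/2$. These terms have disjoint supports. Since $(s-n)q=-n-d(q-1)$, for large $L$ we get
$$\|f_{\rm near}\|_q^q\lesssim L^{1-q}\int_{|x|<1}(\varepsilon_*+|x|)^{-n-d(q-1)}\,dx\lesssim1.$$
Indeed, the integral is $O(\varepsilon_*^{-d(q-1)})$ if $d>0$, and $O(m)$ if $d=0$. The constant does not depend on $\rho$. Also $\|f_{\rm near}\|_1\lesssim h^s\to0$.

For $f_{\rm far}$, compare the bound for each term with its average over $B(z,h/2)$. These balls are disjoint, so
$$\|f_{\rm far}\|_\infty\lesssim\frac1{Lh^n}\int|x|^{s-n}(1+|x|)^{-2n}dx\lesssim_\rho1.\tag{6.3}$$
Thus $f_{\rm far}$ is uniformly bounded and tends to $f$ in $L^1$, hence also in $L^q$. We conclude that
$$\limsup\|f^\omega-f\|_q\le C_1,\tag{6.4}$$
with $C_1$ independent of $\rho$. By interpolation, $f^\omega\to f$ in $L^p$ for $1\le p<q$.

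Choose $p\in(1,q)$ so close to $q$ that $\tilde r\tau>1$, where $1/\tilde r=1+1/p$. Apply (3.2), with $p_1=q_2=1$ and $p_2=q_1=p$, to
$$R(f^\omega,f^\omega)-R(f,f)=R(f^\omega-f,\ f^\omega+f).$$
Here $X$ stays bounded and $Y\to0$. Therefore
$$R(f^\omega,f^\omega)\to R(f,f)\quad\text{in measure}.\tag{6.5}$$

**Step 4: rescaling near a point of $Z$.** For $z\in Z$ and $\varepsilon\in\mathcal E$ put
$$F_{z,\varepsilon}(y)=L\varepsilon^{n-s}f^0(z+\varepsilon y),\qquad w_\varepsilon=m^{-1}\#\{\varepsilon'\in\mathcal E:\varepsilon'\le\varepsilon\}.$$
We claim that
$$\sup_{z,\varepsilon}\ \sup_B\,|R(F_{z,\varepsilon},U)-w_\varepsilon T|\to0.\tag{6.6}$$
It suffices to treat a sequence of choices $(z,\varepsilon)$ along which $w_\varepsilon$ converges to some $w$. Write $F=F_{z,\varepsilon}$, so that
$$R(F,U)=D^s(FU)-\beta F-UD^sF.$$

The contribution of the point $z$ itself to $F$ is
$$m^{-1}\sum_{\varepsilon'\in\mathcal E}I_s\kappa_{\varepsilon'/\varepsilon}+O(\varepsilon^{n-s}),$$
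where the error bound holds in every $C^k$ norm. If $d>0$, the main term equals $I_s\kappa$, and $w=1$.

If $d=0$, note that $|\partial^\alpha I_s\kappa_t(y)|\lesssim|y|^{s-n-|\alpha|}$ uniformly in $t$. In $C^\infty(\mathbb R^n\setminus\{0\})$, the function $I_s\kappa_t$ tends to $I_s\delta_0$ as $t\to0$, and to $0$ as $t\to\infty$. The proportion of $\varepsilon'\in\mathcal E$ for which $\varepsilon'/\varepsilon$ lies in a fixed compact subset of $(0,\infty)$ tends to $0$.

In both cases, then, the contribution of $z$ tends to $wI_s\lambda$ in $C^\infty(\mathbb R^n\setminus\{0\})$. By (6.1) it is dominated by $C|y|^{s-n}$.

On $|y|\le h/(2\varepsilon)$, the contribution of the other points is $O_\rho(L\varepsilon^{n-s})$, by the argument for (6.3). The same holds for its derivatives, since each derivative produces a factor $O(\varepsilon/h)$. By (6.2) this contribution tends to $0$.

Finally, $\|F\|_1\lesssim L\varepsilon^{-s}$. By (6.2) and the rapid decay of $U$, we get $\int_{|y|>h/(2\varepsilon)}|FU|\to0$.

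We have shown that $F\to wI_s\lambda$ in $C^\infty(\mathbb R^n\setminus\{0\})$ and that $FU\to wUI_s\lambda$ in $L^1$. It follows that $D^s(FU)\to wD^s(UI_s\lambda)$ uniformly on $B$. To see this, insert a cutoff that equals $1$ near $B$ and is compactly supported away from $0$. The localized part converges in $C_c^\infty$. On the remaining part $D^s$ acts through a bounded kernel.

For the term $UD^sF$, the separation of $Z$, the decay of $\kappa$ and (6.2) give, uniformly on $B$,
$$D^sF(y)=L\varepsilon^n(\mu^0-\varphi(D)\mu^0)(z+\varepsilon y)=m^{-1}\sum_{\varepsilon'\in\mathcal E}\kappa_{\varepsilon'/\varepsilon}(y)+o(1).$$
This tends to $\kappa(y)$ if $d>0$. If $d=0$ it tends to $0$, because $\sum_{j\in\mathbb Z}\kappa_{2^j}(y)\lesssim|y|^{-n}$. In both cases the limit is $w\lambda$ restricted to $B$. This proves (6.6).

Call $\varepsilon$ *good* if $w_\varepsilon\ge1/2$. At least $m/2$ scales are good. For large $L$, all $z$ and all good $\varepsilon$, we have
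$$|R(F_{z,\varepsilon},U)|\ge c_1/4\quad\text{on }B.\tag{6.7}$$

**Step 5: choosing the signs.** For large $L$, the support condition on $\hat U$ gives
$$u_{z,\varepsilon}:=(K*\beta_\varepsilon)(\cdot-z)=\varepsilon^{s-n}U\big((\cdot-z)/\varepsilon\big).$$
By scaling,
$$R(f^0,u_{z,\varepsilon})(z+\varepsilon y)=L^{-1}\varepsilon^{s-2n}R(F_{z,\varepsilon},U)(y).\tag{6.8}$$
For large $L$ the sets $z+\varepsilon B$ are pairwise disjoint. Their union $E$ satisfies $|E|\lesssim L(\max\mathcal E)^n\to0$.

Since $R$ is symmetric and bilinear,
$$R(f^\omega,f^\omega)-R(f^{-\omega},f^{-\omega})=\frac4{Lm}\sum_{z,\varepsilon}\omega_{z,\varepsilon}R(f^0,u_{z,\varepsilon}).$$
Choose the signs independently and uniformly. On $z+\varepsilon B$, average first over $\omega_{z,\varepsilon}$, using $|x+y|^r+|x-y|^r\ge|2y|^r$. Since $\omega$ and $-\omega$ have the same law, (6.7) and (6.8) give
$$\mathbb E\int_E|R(f^\omega,f^\omega)|^r\gtrsim\sum_{z\in Z}\ \sum_{\varepsilon\text{ good}}(L^2m)^{-r}\varepsilon^{(s-2n)r+n}.$$
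The exponents satisfy
$$(s-2n)r+n=-rd/q',\qquad1-2r=-r/q',\qquad1-r=r/q.$$
If $d>0$, the sum equals $L^{-r/q'}L^{r/q'}=1$. If $d=0$, it is at least $\frac12L^{-r/q'}m^{r/q}\ge\frac12$. Hence, for each large $L$, some choice of signs satisfies
$$\int_E|R(f^\omega,f^\omega)|^r\ge2c_0,$$
where $c_0>0$ does not depend on $\rho$.

Fix these signs. By (6.5), the fact that $|E|\to0$, and Fatou's lemma,
$$\liminf\int_{\mathbb R^n\setminus E}|R(f^\omega,f^\omega)|^r\ge\Phi(\rho).$$
So $\liminf\Phi(\mu^\omega)\ge\Phi(\rho)+2c_0$. In view of (6.4), the proposition holds with $C_0=C_1+1$ and $\mu=\mu^\omega$ for sufficiently large $L$. ∎
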